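\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{deff}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ml}{\underline{m}}
\newcommand{\mh}{\overline{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\oo}{\mathbf{o}}
\newcommand{\Sier}{Sierpi\'nski}
\DeclareMathOperator{\capa}{cap}

\title{The order of the survival threshold for infections\\ among random walks on fractal graphs}
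\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson system of independent random walks of density $\mu$ moves on a \Sier{} gasket or carpet graph. An infection passes between particles at the same vertex, and infected particles recover at rate $\gamma$. Drewitz, Gallo and Gracar proved survival for sufficiently small $\gamma$. We determine the critical density up to multiplicative constants, uniformly over all $\gamma>0$. On the planar gasket it is of order $\min\{1,\gamma^{\log 3/\log 5}\}$. Above a constant multiple of the critical density we prove that a surviving infection returns to every vertex and spreads linearly, and at low density we find the order of its speed. Our proof of extinction needs no assumption on volume growth, and gives an extinction phase on every infinite connected graph of bounded degree.
\end{abstract}

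\tableofcontents

\section{Introduction}

Let an infinite connected graph $G$ carry a Poisson cloud of independent continuous time random walks in equilibrium, with density $\mu$. One more particle is put at a vertex $o$ and is infected. A particle catches the infection as soon as it is at the same vertex as an infected one. Infected particles recover at rate $\gamma$ and can then be infected again. The infection \emph{survives} if infected particles exist at all times, and \emph{dies out} otherwise.

On $\Z^d$, Kesten and Sidoravicius proved linear growth and a shape theorem in the absence of recovery \cite{KS05,KS08}. In \cite{KS06} they found a phase transition in $\gamma$ for the variant in which transmission happens only when one particle jumps onto another. Gracar and Stauffer \cite{GS19a,GS19b} obtained survival with positive speed for small $\gamma$ on lattices with elliptic conductances. Baldasso and Stauffer \cite{BS23} proved local survival for small $\gamma$, and survival for all $\gamma$ at high density. For the transmission rule used here, extinction at low density on $\Z^d$ was proved recently by Baldasso, Hil\'ario and Ornelas \cite{BHO26}, for a class of zero-range processes that includes independent walks. Gracar \cite{Gra26} treats Brownian particles.

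The work closest to ours is that of Drewitz, Gallo and Gracar \cite{DGG}. Their Theorem~1.1 says that on \Sier{} gaskets and generalised \Sier{} carpets, for every $\mu>0$ there is $\gamma_0>0$ such that survival has positive probability for $\gamma<\gamma_0$. It gives no estimate of $\gamma_0$ and leaves open whether extinction ever occurs. In \cite[Section~10]{DGG} they conjecture that three further lattice results extend to these graphs: local survival, survival for all $\gamma$ at high density, and positive speed.

In this work we find the best possible $\gamma_0$ up to a constant factor at low density, and we prove these three statements. The answer depends on the volume dimension $d_v$ and the walk dimension $d_w$ of $G$. A ball of radius $r$ has about $r^{d_v}$ vertices, and a walk needs time about $r^{d_w}$ to leave it. For $\gamma\in(0,1]$ put
\begin{equation}\label{eq-h}
h(\gamma):=\begin{cases}
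\gamma^{d_v/d_w} & \text{if } d_v<d_w,\\
\gamma\log(e/\gamma) & \text{if } d_v=d_w,\\
\gamma & \text{if } d_v>d_w,
\end{cases}
\end{equation}
and put $h(\gamma):=1$ for $\gamma>1$. Note that $h$ is a concave increasing bijection of $(0,1]$.

\begin{thm}\label{thm-main}
Let $G$ be a \Sier{} gasket graph, a generalised \Sier{} carpet graph, or any other sub-Gaussian graph in the sense of Definition~\ref{def-subG}. There are constants $c_1,C_1\in(0,\infty)$, depending only on the weighted graph, such that for all $\mu,\gamma>0$:
\begin{enumerate}[(i)]
\item if $\mu\le c_1h(\gamma)$, the infection dies out almost surely;
\item if $\mu\ge C_1h(\gamma)$, the infection survives with probability at least $1/2$, and almost surely on survival every vertex is visited by infected particles at arbitrarily large times.
\end{enumerate}
\end{thm}

The critical recovery rate $\gamma_c(\mu)$ is therefore infinite for large $\mu$ and of order $h^{-1}(\mu)$ for small $\mu$. The $d$-dimensional gasket has $d_v=\log_2(d+1)$ and $d_w=\log_2(d+3)$, so there
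\[
\gamma_c(\mu)\asymp \mu^{\log(d+3)/\log(d+1)}\qquad\text{as }\mu\downarrow0 .
\]
The reason for \eqref{eq-h} is that, for $\gamma\le1$, a particle meets about $\mu/h(\gamma)$ \emph{distinct} particles in time $1/\gamma$. The theorem says that this number decides survival, although dense and empty regions of the cloud persist for long times.

The paper is organised as follows. Section~\ref{sec-setting} fixes the model and states two further results, on extinction in general graphs and on the speed of the infection. Section~\ref{sec-dec} contains estimates on meetings of walks and our decoupling tools. They are used in Section~\ref{sec-ext} to prove extinction. Section~\ref{sec-multi} gives a multi-scale criterion for growth. We verify it in Section~\ref{sec-surv}, where the proofs are completed. Section~\ref{sec-further} lists what we do not prove.

The letters $c,C$ denote positive constants that may change from line to line. They never depend on $\mu$ or $\gamma$. Dependence on a further parameter $K$ is written $c_K,C_K$.

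\section{Settings and definitions}\label{sec-setting}

\subsection{Graphs and random walks}

Throughout, $G=(V,E)$ is infinite and connected and has \emph{bounded geometry}. This means that for some $C_\lambda$ all degrees are at most $C_\lambda$, and the edges carry symmetric conductances $\lambda_{x,y}\in[1/C_\lambda,C_\lambda]$. We write $\lambda_x:=\sum_{y\sim x}\lambda_{x,y}$, $d(\cdot,\cdot)$ for the graph distance, and $B_r(x)$ for closed balls. The random walk $X$, with law $P_x$ when started at $x$, jumps from $x$ to $y$ at rate $\lambda_{x,y}/\lambda_x$. Its heat kernel $p_t(x,y):=P_x(X_t=y)/\lambda_y$ is symmetric. Moreover $p_t(x,x)$ is non-increasing in $t$, and $2p_t(x,y)\le p_t(x,x)+p_t(y,y)$. Let $\Delta_t:=\sup_{s\le t}d(X_0,X_s)$.

\begin{deff}\label{def-subG}
The graph is \emph{sub-Gaussian}, with exponents $d_v\ge1$ and $d_w\ge2$, if $|B_r(x)|\asymp r^{d_v}$ uniformly in $x$ and $r\ge1$, and if for $t\ge 1\vee d(x,y)$ the kernel $p_t(x,y)$ is bounded above and below by expressions of the form
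\[
C\,t^{-d_v/d_w}\exp\big\{-c\,(d(x,y)^{d_w}/t)^{1/(d_w-1)}\big\},
\]
with possibly different constants in the two bounds. We then write $\alpha:=d_v/d_w$.
\end{deff}

Gaskets and generalised carpets are sub-Gaussian by \cite{Jon96,HK04,BB99}; see \cite[Sections~2 and~8.1]{DGG} for their construction and for these bounds. We use nothing else about them. On a sub-Gaussian graph,
\begin{align}
&p_t(x,y)\le C(1+t)^{-\alpha},\qquad p_t(x,x)\ge c(1+t)^{-\alpha} &&\text{for all } x,y,t,\label{eq-up}\\
&p_t(x,y)\ge c_Kt^{-\alpha} &&\text{if } d(x,y)\le Kt^{1/d_w},\ t\ge C_K,\label{eq-low}\\
&E_x\exp\{c_0\Delta_t/t^{1/d_w}\}\le C &&\text{for } t\ge1,\label{eq-conf}
\end{align}
with some $c_0>0$. The first two lines are immediate. For the third, recall the confinement estimate
\[
P_x(\Delta_t>r)\le C\exp\{-c(r^{d_w}/t)^{1/(d_w-1)}\},\qquad r\le ct,
\]
from \cite[Proposition~7.1]{GT01} and \cite[Section~2.3]{DGG}. Using monotonicity in $r$ for $ct<r\le10t$, and the Poisson tail of the number of jumps for $r>10t$, we get $P_x(\Delta_t>r)\le C\exp\{-cr/t^{1/d_w}\}$ for all $r$. This gives \eqref{eq-conf}.

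\subsection{The particle system and the infection}

A \emph{marked walk} is a random walk together with an independent Poisson process of \emph{recovery marks} of rate $\gamma$. It also carries an independent uniform label, used only to break ties. We keep the notation $P_x$ for its law and set $\nu:=\sum_x\lambda_xP_x$. This measure is invariant under time shifts, and under time reversal of any bounded interval. A \emph{system of density $\mu$} is a Poisson process $\omega$ of intensity $\mu\nu$. Its points are the particles. At any time, the number of particles at $x$ is Poisson with mean $\mu\lambda_x$, as in \cite{DGG}.

Two particles \emph{meet} when they are at the same vertex at the same time. An \emph{infection path} from $(Y_0,t_0)$ to $(Y_k,t_{k+1})$ consists of particles $Y_0,\dots,Y_k$, not necessarily distinct, and times $t_0\le\dots\le t_{k+1}$. We require that $Y_i$ meets $Y_{i-1}$ at time $t_i$ for $1\le i\le k$, and that $Y_i$ has no mark in $(t_i,t_{i+1}]$ for $0\le i\le k$.

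Under $\P_{\mu,x}$ we add to $\omega$ an independent marked walk $X^0$ started at $x$. A particle $Y$ is \emph{infected at time $t$} if there is an infection path from $(X^0,0)$ to $(Y,t)$. The infection is \emph{alive at time $t$} if some particle is infected then. Let $N_t$ be the number of particles of $\omega$ infected at least once by time $t$. Adding particles or deleting marks can only enlarge the infection. Unless stated otherwise $x=o$, and we write $\P$.

\subsection{Main results}

The general form of $h$ is a normalised Green function. Put
\[
g_\gamma(x):=\int_0^\infty e^{-\gamma t}p_t(x,x)\,dt,\qquad
\ml(\gamma):=\gamma\inf_xg_\gamma(x),\qquad \mh(\gamma):=\gamma\sup_xg_\gamma(x).
\]
For $\gamma\le1$ we always have $c\gamma\le\ml(\gamma)\le\mh(\gamma)\le C$. On a sub-Gaussian graph, \eqref{eq-up} gives
\begin{equation}\label{eq-mh}
\ml(\gamma)\asymp\mh(\gamma)\asymp\gamma\int_0^{1/\gamma}(1+t)^{-\alpha}dt\asymp h(\gamma),\qquad\gamma\in(0,1].
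\end{equation}

\begin{thm}\label{thm-ext}
Let $G$ be any infinite connected graph of bounded geometry. There is $c>0$, depending only on $C_\lambda$, such that if $\gamma\in(0,1]$ and
\[
\mu\le c\,\ml(\gamma)\,\big(\ml(\gamma)/\mh(\gamma)\big)^3,
\]
then the infection dies out almost surely and $\E N_\infty<\infty$.
\end{thm}

For the speed, put $v(\mu):=\big(h^{-1}(\mu\wedge1)\big)^{1-1/d_w}$, with the inverse taken on $(0,1]$. On the planar gasket, $v(\mu)=\mu^{\log(5/2)/\log3}$ for $\mu\le1$.

\begin{thm}\label{thm-speed}
On a sub-Gaussian graph there are constants $c_2,C_2$ with the following properties.
\begin{enumerate}[(i)]
\item Let $\mu\ge C_1h(\gamma)$. Almost surely on survival, for all large $t$, every vertex within distance $c_2v(\mu)t$ of $o$ is visited by an infected particle during $[t/3,t]$.
\item Let $\mu\le c_2$ and let $\gamma$ be arbitrary. Almost surely, for all large $t$, no infected particle is farther than $C_2v(\mu)t$ from $o$ during $[0,t]$.
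\end{enumerate}
\end{thm}

\begin{remark}\label{rem-jump}
Consider the variant of \cite{KS06}, with transmission only at jumps. Its infection is contained in ours, so Theorems~\ref{thm-main}(i), \ref{thm-ext} and~\ref{thm-speed}(ii) apply to it. Theorems~\ref{thm-main}(ii) and~\ref{thm-speed}(i) apply to it for all $\gamma$ below a constant depending on $G$, because Proposition~\ref{prop-low} uses only transmissions at jumps.
\end{remark}

\paragraph{Strategy of the proofs.}
For extinction we use scales that count particles rather than distances. We explore the infection until it has reached $a$ particles. We then remove the information gained by letting each of them coalesce with a particle of a thin independent system. This costs a small increase of the density and a factor polynomial in $a$. It follows that a long or large infection contains many almost independent infections of size or duration $a$. There is no union bound over vertices, which is why no power of $\log(1/\gamma)$ is lost.

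For survival we cut space-time into cells whose duration is at most a small multiple of $1/\gamma$. A cell passes the infection to its neighbours with probability close to one. We bound the probability that all cells of a Cantor-like set fail, and the rest of the multi-scale argument is deterministic.

Several ingredients come from earlier work. Sprinkling combined with a coupling of particles that meet is used in \cite{BT20,BHO26}. The union bound over Cantor-like sets is R\'ath's method \cite{Rat15}, which builds on \cite{Szn12}. Treating failures as a hierarchy of isolated islands goes back at least to G\'acs \cite{Gac01}. The local spreading mechanism, in which one particle infects others that then disperse, is that of \cite{GS19b,BS23,DGG}.

\section{Meetings and decoupling}\label{sec-dec}

In this section and the next, $G$ is any graph of bounded geometry, $\gamma\in(0,1]$ is fixed, and constants depend only on $C_\lambda$. We write $\ml=\ml(\gamma)$, $\mh=\mh(\gamma)$ and $A:=\mh/\ml$. \emph{In these two sections time is measured in units of $1/\gamma$.} Marks then have rate one, and the heat kernel at time $t$ is $p_{t/\gamma}$.

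\subsection{Meetings of random walks}

For two trajectories let $\cL_t(X,Y):=\int_0^t\ind\{X_s=Y_s\}\lambda_{X_s}^{-1}ds$. If $E_{x,y}$ refers to independent walks from $x$ and $y$, then
\begin{equation}\label{eq-L}
E_{x,y}\cL_t=\int_0^tp_{2s/\gamma}(x,y)\,ds,\qquad\text{and}\qquad \int\cL_t(X,Y)\,\nu(dY)=t\quad\text{for every }X.
\end{equation}

\begin{lemma}\label{lem-green}
For all $x,y$ and $t\ge1$ we have $E_{x,x}\cL_1\ge\ml/3$ and $E_{x,y}\cL_t\le C\,\mh\sqrt t$.
\end{lemma}

\begin{proof}
Since $p_s(x,x)$ is non-increasing,
\[
\gamma g_\gamma(x)=\int_0^\infty e^{-s}p_{s/\gamma}(x,x)\,ds\le\frac1{1-e^{-2}}\int_0^2p_{s/\gamma}(x,x)\,ds\le3E_{x,x}\cL_1.
\]
This is the first bound. Write $\bar g_\kappa:=\sup_xg_\kappa(x)$. By \eqref{eq-L} we have $E_{x,y}\cL_t\le C\gamma\bar g_{\gamma/t}$, so it remains to show that $\bar g_{\gamma/t}\le C\sqrt t\,\bar g_\gamma$. We truncate along level sets in the variational formula
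\[
1/g_\kappa(x)=\min\big\{\mathcal E(f)+\kappa\|f\|^2: f(x)=1\big\}.
\]
Here $\mathcal E(f):=\sum_{\{y,z\}\in E}\lambda_{y,z}(f(y)-f(z))^2$ and $\|f\|^2:=\sum_y\lambda_yf(y)^2$.

Let $f(x)=1$ and $\|f\|<\infty$. Split $[1/2,1]$ into $k:=\lceil\sqrt t\rceil$ intervals $I_j$ of equal length. Let $e_j$ be the sum over edges of $\lambda_{y,z}$ times the squared length of the part of $I_j$ between $f(y)$ and $f(z)$. Let $v_j$ be the sum of $\lambda_y$ over the vertices with $f(y)$ in the interior of $I_j$. Then $\sum_je_j\le\mathcal E(f)$ and $\sum_jv_j\le4\|f\|^2$. We claim that
\begin{equation}\label{eq-slice}
36k^2e_j+\gamma v_j\ge c/\bar g_\gamma .
\end{equation}
Let $\phi_j$ be the $6k$-Lipschitz function that equals $1$ on the middle third of $I_j$ and $0$ outside $I_j$. If $f$ takes a value in that middle third, then \eqref{eq-slice} follows by using $\phi_j\circ f$ in the variational formula. Otherwise $f$ jumps over the middle third along some edge, because $G$ is connected and $f$ takes values below $1/2$. In that case $36k^2e_j\ge1/C_\lambda$, and \eqref{eq-slice} holds since $\bar g_\gamma\ge c$.

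Summing \eqref{eq-slice} over $j$ and using $k^2\le4t$ gives $144t\big(\mathcal E(f)+\frac\gamma t\|f\|^2\big)\ge c\sqrt t/\bar g_\gamma$, as required.
\end{proof}

The \emph{capacity} of a piece of trajectory is
\[
\capa(X[s,t]):=\nu\big(Y: Y\text{ meets }X\text{ during }[s,t]\big).
\]
The number of particles of a system of density $\mu$ that meet this piece is Poisson with mean $\mu\capa(X[s,t])$.

\begin{lemma}\label{lem-cap}
For all $x$, $t\ge1$ and $j\in\N$:
\begin{enumerate}[(i)]
\item $E_x\capa(X[0,t])\le6t/\ml$;
\item $P_x\big(\ml\capa(X[0,t])>13jt\big)\le2^{-j}$;
\item $P_x\big(\capa(X[0,t])\ge c\sqrt t/\mh\big)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply the strong Markov property at the first meeting of $X$ and $Y$. With \eqref{eq-L} and Lemma~\ref{lem-green} this gives $\frac13\ml\,E_x\capa(X[0,t])\le t+1$, hence (i).

For (ii), cut the trajectory each time the capacity of the current piece reaches $12t/\ml$. A jump to $y$ adds at most $\lambda_y\le1/\ml$ to the capacity, so every piece has capacity at most $13t/\ml$. By (i), each piece is completed within time $t$ with conditional probability at most $1/2$. The event in (ii) requires $j$ completed pieces.

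For (iii), we have $\int\cL_t^2\,d\nu=2\iint_{0<r<s<t}p_{(s-r)/\gamma}(X_r,X_s)\,dr\,ds$. Its mean under $P_x$ is at most $2t\sup_yE_{y,y}\cL_t\le C\mh t^{3/2}$. By Cauchy--Schwarz, $\capa(X[0,t])\ge t^2/\int\cL_t^2\,d\nu$. Now use Markov's inequality.
\end{proof}

\begin{lemma}\label{lem-few}
Consider $k$ independent marked walks with arbitrary starting points, all infected at time $0$, and no other particles. The infection is alive at time $t$ with probability at most $2\exp\{-c_kt/A^2\}$.
\end{lemma}

\begin{proof}
Let $J$ be the number of intervals $[i,i+1]$, $0\le i<n$, in which a given pair meets. After a meeting, the pair gains an expected amount at least $\ml/3$ of $\cL$ in the next unit of time. So Lemma~\ref{lem-green} gives $\E J\le6\,\E\cL_{n+1}/\ml\le CA\sqrt n$.

Take $n=\lceil C_kA^2\rceil$ with $C_k$ large. By Markov's inequality, with probability at least $1/2$ one of the $n$ intervals contains no meeting of any pair. The marks are independent of the motion, so with conditional probability $(1-e^{-1})^k$ all walks have a mark in the first such interval. This ends the infection. Repeat the argument every $n$ units of time.
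\end{proof}

\subsection{Decoupling}

Let $\omega$ be a Poisson process of intensity $\nu'\le\mu\nu$, and let $X$ be a further trajectory, infected at some time $s$. Fix $a\in\N_0$ and $t\in[s,\infty]$. List the particles of $\omega$ in the order of their first infection, breaking ties by the labels. Stop when $a$ particles have been listed or at time $t$, whichever comes first. Let $\sigma$ be the time of stopping and $W$ the set of listed particles.

\begin{lemma}\label{lem-explore}
Given $X$ and $W$, the process $\omega\setminus W$ is Poisson with intensity at most $\nu'$.

Suppose also that $\nu'=\mu\nu$ and that $X$ is an independent marked walk. On $\{\sigma<\infty\}$, condition only on $\sigma$ and on the trajectories in $W\cup\{X\}$ up to time $\sigma$. Then the same conclusion holds, and the continuations of these trajectories are independent marked walks, independent of $\omega\setminus W$.
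\end{lemma}

\begin{proof}
Fix $X$. Call a finite set $w$ \emph{complete} if the procedure, run with $w$ in place of $\omega$, lists all of $w$. For complete $w$, let $\mathcal H(w)$ be the set of trajectories $Y$ that are listed when it is run with $w\cup\{Y\}$.

A particle is first infected by meeting $X$ or a particle listed before it. Hence $W=w$ if and only if $w\subseteq\omega$ is complete and $\omega\setminus w$ has no point in $\mathcal H(w)$. By the Mecke formula \eqref{eq-mecke}, for $F\ge0$,
\[
\E F(W,\omega\setminus W)=\sum_{j\le a}\frac1{j!}\int\ind\{w\text{ complete}\}\,e^{-\nu'(\mathcal H(w))}\,\E F\big(w,\omega\setminus\mathcal H(w)\big)\,(\nu')^{\otimes j}(dw).
\]
This proves the first claim. For the second, $\sigma$ is a stopping time for $(X,w)$. Completeness and the set $\mathcal H(w)$ are determined by the trajectories up to $\sigma$. We can therefore apply the strong Markov property inside the integral.
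\end{proof}

The next lemma hides a known particle in an independent system of small density.

\begin{lemma}\label{lem-absorb}
Let $X'$ be a marked walk from $x$, and $\omega'$ an independent system of density $\delta$. Let $\zeta$ be the first time at which $X'$ meets a particle of $\omega'$. Let $X$ copy the motion and marks of $X'$ up to $\zeta$, and those of that particle afterwards. Then $X$ is a marked walk from $x$, and for $t\ge1$ and $j\in\N$,
\[
\P(\zeta>jt)\le2^{-j}+\exp\{-c\delta\sqrt t/\mh\}.
\]
\end{lemma}

\begin{proof}
The first claim is the strong Markov property at $\zeta$. Apply Lemma~\ref{lem-cap}(iii) to $j$ consecutive intervals. It shows that $\capa(X'[0,jt])\ge c\sqrt t/\mh$ except with probability $2^{-j}$. Given $X'$, the event $\{\zeta>jt\}$ has probability $\exp\{-\delta\capa(X'[0,jt])\}$.
\end{proof}

\section{Multi-scale analysis of extinction}\label{sec-ext}

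Define
\[
\theta(\mu,t):=\sup_x\P_{\mu,x}(\text{alive at time }t),\qquad
q(\mu,a):=\sup_x\P_{\mu,x}(N_\infty\ge a\text{ or alive at time }a).
\]
Both are non-decreasing in $\mu$. Throughout this section $a$ is an integer with $a\ge C_3A^3$, where $C_3$ is a sufficiently large constant. The numerical exponents are not optimised.

\subsection{The first scale}

\begin{lemma}\label{lem-trigger}
We have $q(\ml/a,a)\le a^{-60}$.
\end{lemma}

\begin{proof}
Let $\mu=\ml/a$ and $s=a^{5/6}$. Let $\sigma_j$ be the time at which the $j$-th particle is listed, with $\sigma_0=0$. Fix $j<400$. On $\{\sigma_j<\infty\}$, apply Lemma~\ref{lem-explore} to $X^0$ and the first $j$ listed particles.

Let $U_j$ be the event that these $j+1$ particles, all declared infected at time $\sigma_j$, keep the infection alive on their own until $\sigma_j+s$. By Lemma~\ref{lem-few}, its conditional probability is at most $2\exp\{-ca^{1/6}\}$. By Lemma~\ref{lem-cap}(i), the conditional probability that another particle meets one of them during $[\sigma_j,\sigma_j+s]$ is at most $2400s/a$. If neither event occurs, then $\sigma_{j+1}=\infty$. Hence
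\[
\P_{\mu,x}(N_\infty\ge400)\le(Ca^{-1/6})^{400}.
\]
If $N_\infty<400$ and no $U_j$ occurs, the infection is dead at time $400s\le a$. Therefore
\[
q(\mu,a)\le(Ca^{-1/6})^{400}+800\exp\{-ca^{1/6}\}\le a^{-60}.\qedhere
\]
\end{proof}

\subsection{Duration of the infection}

\begin{lemma}\label{lem-time}
Let $\delta:=\ml/a^2$. For all $\mu>0$ and $t\ge0$,
\[
\theta(\mu,t+2a^{11})\le a^{13}q(\mu,a)\,\theta(\mu+\delta,t)+Ce^{-ca}.
\]
\end{lemma}

\begin{proof}
Explore until $a$ particles are listed or until time $a$. The infection is alive at the stopping time $\sigma\le a$ with probability at most $q(\mu,a)$. Condition on a history up to $\sigma$ for which it is alive. Let $X_0,\dots,X_k$, $k\le a$, be the members of $W\cup\{X^0\}$.

By Lemma~\ref{lem-explore} we may realise their continuations as in Lemma~\ref{lem-absorb}. For this we use independent marked walks $X_i'$ started at time $\sigma$, and independent systems $\omega_i$ of density $\delta/(a+1)$. Apply that lemma with $j=a$ and with $a^{10}$ in place of $t$. Since $A\le a$, every $X_i$ follows a particle of $\omega_i$ from time $\sigma+a^{11}$ on, except with probability $Ce^{-ca}$. By adding independent particles we can enlarge $(\omega\setminus W)\cup\bigcup_i\omega_i$ to a system $\omega^+$ of density $\mu+\delta$. This system is independent of the walks $X_i'$.

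Suppose that all $X_i$ have coalesced by time $\sigma+a^{11}$, and that some infection path reaches time $t+2a^{11}$. At time $\sigma$ the path is at the position of some $X_i$. From then on, replace each use of an $X_i$ by a use of $X_i'$ before the coalescence, and of the particle of $\omega_i$ after it. We obtain an infection path that starts on one of the walks $X_i'$, uses these walks only up to time $\sigma+a^{11}$, and otherwise uses $\omega^+$.

Take its last stretch on a walk $X_i'$, and extend this stretch backwards to the preceding mark or to $\sigma$. We find an index $i$ and a time $s\le\sigma+a^{11}$, equal to $\sigma$ or to a mark of $X_i'$, with the following property: the infection started from $(X_i',s)$ in $\omega^+\cup\{X_i'\}$ is alive at time $s+t$.

The expected number of candidates $(i,s)$ is at most $(a+1)(1+a^{11})\le a^{13}$. By the strong Markov property of $X_i'$ and the stationarity of $\omega^+$, each candidate has the property with conditional probability at most $\theta(\mu+\delta,t)$.
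\end{proof}

\subsection{Size of the infection}

\begin{lemma}\label{lem-size}
If $\mu\le\ml$ and $q(\mu,a)\le a^{-30}$, then for all $x$,
\[
\P_{\mu,x}(N_{a^{12}}\ge a^{33})\le\big(a^{30}q(\mu,a)\big)^{67}+Ce^{-ca}.
\]
\end{lemma}

\begin{proof}
Write $H:=a^{12}$ and $q:=q(\mu,a)$. All meetings in this proof are meetings during $[0,H]$. Call a trajectory $Y$ \emph{light} if $\ml\capa(Y[0,H])\le a^{14}$ and $Y$ has fewer than $a^{14}$ marks in $[0,H]$. Otherwise call it \emph{heavy}. Let $\omega^{\rm l}$ be the set of light particles.

\emph{Step 1: heavy particles.} By Lemma~\ref{lem-cap}(ii) and a Poisson tail bound, a marked walk reaches half of one of these two thresholds with probability at most $e^{-a}$. In particular we may assume that $X^0$ is light.

Fix a light trajectory $X$. If $Y$ meets $X$, then $Y[0,H]$ is covered by its part after the first meeting and its part before the last meeting. If $Y$ is heavy, one of these parts reaches half of a threshold. Apply the strong Markov property to the first part, and to the second part after time reversal. This gives
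\begin{equation}\label{eq-heavy}
\mu\nu(Y: Y\text{ is heavy and meets }X)\le2e^{-a}\mu\capa(X[0,H])\le2a^{14}e^{-a}.
\end{equation}

\emph{Step 2: extensions.} Let $\cD$ be a set of at most $a^2$ light trajectories. The \emph{contact times} $s_1<s_2<\dots$ of a trajectory $Y\notin\cD$ are defined as follows. The time $s_1$ is its first meeting with a member of $\cD$. The time $s_{i+1}$ is its first such meeting at or after the first mark of $Y$ that follows $s_i$. For fixed $\cD$ these are stopping times of $Y$. A light $Y$ has at most $a^{14}$ contact times.

An \emph{extension} of $\cD$ is a pair $(Y,s)$, where $Y\in\omega^{\rm l}\setminus\cD$ and $s$ is a contact time of $Y$, such that the infection started from $(Y,s)$ in $\omega^{\rm l}\setminus\cD$ reaches $a$ further particles by time $H$. The \emph{extended set} consists of $\cD$, $Y$ and the first $a$ of these particles.

Suppose that $\cD$ is given and that $\omega^{\rm l}\setminus\cD$ is Poisson with intensity at most $\mu\nu$. Use the Mecke formula, monotonicity, and the strong Markov property at $s_i$. They bound the expected number of extensions by
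\[
\sum_{i\le a^{14}}\mu\nu(Y:s_i\le H)\,q\le a^{14}\cdot|\cD|a^{14}\cdot q\le a^{30}q .
\]
In this application of the Mecke formula, condition also on $Y$ and on the $a$ listed particles. By the first part of Lemma~\ref{lem-explore}, the light particles outside the extended set are again Poisson with intensity at most $\mu\nu$. We can thus iterate, starting from $\cD=\{X^0\}$. Since $1+67(a+1)\le a^2$, the expected number of sequences of $j\le67$ successive extensions is at most $(a^{30}q)^j\le1$.

Call $\cD$ \emph{crowded} if at least $a^{17}$ particles of $\omega^{\rm l}\setminus\cD$ meet it. Under the same conditioning, their number is Poisson with mean at most $a^{16}$. So for each $0\le j<67$, the expected number of sequences of $j$ extensions that end in a crowded set is at most $e^{-a}$.

\emph{Step 3: conclusion.} Extend $\{X^0\}$ for as long as possible. By Step~2, outside an event of probability $(a^{30}q)^{67}+67e^{-a}$ we arrive at a set $\cD$ with $|\cD|\le a^2$ that has no extension and is not crowded.

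Consider an infection path in $\omega^{\rm l}\cup\{X^0\}$ from $(X^0,0)$ that ends outside $\cD$ by time $H$. It leaves $\cD$ for the last time by passing to some $Y$ at a time $r$. If $s$ is the last contact time of $Y$ with $s\le r$, then $Y$ has no mark in $(s,r]$. So the final particle of the path is infected from $(Y,s)$ in $\omega^{\rm l}\setminus\cD$. There are at most $a^{17}a^{14}$ pairs $(Y,s)$. None is an extension, so each accounts for at most $a$ particles.

The infection in $\omega^{\rm l}\cup\{X^0\}$ therefore reaches at most $a^2+a^{32}<a^{33}$ particles by time $H$. The heavy particles are independent of it. By \eqref{eq-heavy}, the probability that one of them meets a particle it has reached is at most $2a^{47}e^{-a}$. If none does, the infections with and without the heavy particles agree up to time $H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-ext}}

\begin{proof}
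Suppose that $\mu\le\ml$ and $q(\mu+67\ml/a^2,a)\le a^{-60}$. Apply Lemma~\ref{lem-time} $67$ times. Since $134a^{11}\le a^{12}$, we get $\theta(\mu,a^{12})\le a^{-47\cdot67}+Ce^{-ca}$. Together with Lemma~\ref{lem-size}, this gives
\begin{equation}\label{eq-rec}
q(\mu,a^{33})\le\theta(\mu,a^{12})+\sup_x\P_{\mu,x}(N_{a^{12}}\ge a^{33})\le2a^{-2010}+Ce^{-ca}\le(a^{33})^{-60}.
\end{equation}
Set $a_0:=\lceil C_3A^3\rceil$ and $a_{k+1}:=a_k^{33}$. Set $\mu_0:=\ml/a_0$ and $\mu_{k+1}:=\mu_k-67\ml/a_k^2$. Then $\mu_k\ge\mu_0/2$ for all $k$. By Lemma~\ref{lem-trigger} and \eqref{eq-rec}, we have $q(\mu_k,a_k)\le a_k^{-60}$ for all $k$. So for $\mu\le\mu_0/2$ the infection dies out almost surely, and $\E N_\infty\le a_0+\sum_ka_{k+1}a_k^{-60}<\infty$.
\end{proof}

\section{Multi-scale analysis of growth}\label{sec-multi}

From now on $G$ is sub-Gaussian, and we return to the original unit of time.

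\subsection{Tessellation}

Fix an integer $R\ge1$. Let $\Gamma\ni o$ be a maximal set of vertices with mutual distances at least $R$. Assign each vertex to a nearest point of $\Gamma$. This partitions $V$ into \emph{tiles} $Q_x$, $x\in\Gamma$, with
\[
\{u:d(u,x)<R/2\}\subseteq Q_x\subseteq B_{R-1}(x).
\]
Join distinct $x,y\in\Gamma$ if $d(x,y)\le3R-2$, and let $\rho$ be the resulting graph distance. For $R=1$ this graph is $G$ itself. Cutting a geodesic into pieces of length $R$ shows that
\begin{equation}\label{eq-rho}
d(x,y)/(3R)\le\rho(x,y)\le\lceil d(u,u')/R\rceil\qquad\text{for }u\in Q_x,\ u'\in Q_y.
\end{equation}
Thus $\Gamma$ is infinite and connected, and its balls of radius $r\ge1$ have $\asymp r^{d_v}$ points, uniformly in $R$.

A \emph{cell} is a point of $\Gamma\times\N_0$. We put $\oo:=(o,0)$ and $D((x,n),(y,n')):=\rho(x,y)\vee|n-n'|$, and write $\BB(z,r)$ for closed $D$-balls. By the volume bounds, for $r\ge s\ge1$ a ball of radius $r$ is covered by $C(r/s)^{d_v+1}$ balls of radius $s$ centred in it. A \emph{path} is a sequence of cells with consecutive distances at most one.

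\begin{deff}
A finite set $S$ of cells is \emph{sparse} if its points have mutual distances greater than $10$, and $\sum_{z'\in S\setminus\{z\}}D(z,z')^{-\alpha}\le1$ for every $z\in S$.
\end{deff}

Let $\cA\ni\oo$ be a random set of cells, which we call \emph{active}. Let $\cB$ be the set of active cells $(x,n)$ such that $(y,n+1)\notin\cA$ for some $y$ with $\rho(x,y)\le1$.

\begin{prop}\label{prop-growth}
There is $\varepsilon>0$, not depending on $R$, with the following property. Assume that
\begin{equation}\label{eq-sparse}
\P(S\subseteq\cB)\le\varepsilon^{|S|}\qquad\text{for every sparse set }S.
\end{equation}
\begin{enumerate}[(i)]
\item With probability at least $1/2$ there are active cells at arbitrarily large times.
\item Almost surely on the event that $\cA$ contains paths from $\oo$ to arbitrarily distant cells, the following holds for all large $N$. For every $y$ with $\rho(o,y)\le N/3$, there are at least $(\log N)^2$ integers $n\in[N,2N]$ with $(y,n)\in\cA$.
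\end{enumerate}
\end{prop}

\subsection{Bad cells}

Fix an integer $\ell\ge800$ with $\sum_{j\ge0}2^j\ell^{-\alpha(j+1)}\le1$. Define
\[
\ell_k:=2^k\ell,\qquad L_0:=r_0:=\ell,\qquad L_{k+1}:=\ell_kL_k,\qquad r_{k+1}:=(\ell_k-200)r_k .
\]
Since $\sum_k200/\ell_k\le1/2$, we have $L_k/2\le r_k\le L_k$.

\begin{deff}
A cell $z$ is \emph{$0$-bad} if $\BB(z,L_0)$ intersects $\cB$. It is \emph{$(k+1)$-bad} if $\BB(z,L_{k+1})$ contains two $k$-bad cells at distance greater than $10L_k$. It is \emph{$k$-clear} if for each $j<k$ there is no $j$-bad cell in $\BB(z,100L_j)$.
\end{deff}

\begin{lemma}\label{lem-cantor}
Under \eqref{eq-sparse}, the ball $\BB(z,L_k)$ contains a $k$-bad cell with probability at most $(C\varepsilon)^{2^k}$.
\end{lemma}

\begin{proof}
We construct families $\mathcal S_k(z)$ of subsets of $\BB(z,3L_k)$, each with $2^k$ points, such that the event in question forces some member to lie in $\cB$. Let $\mathcal S_0(z)$ consist of the singletons in $\BB(z,2L_0)$.

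For the induction step, cover $\BB(z,2L_{k+1})$ by $C\ell_k^{d_v+1}$ balls of radius $L_k$ centred in it. If $\BB(z,L_{k+1})$ contains a $(k+1)$-bad cell, then two of these balls, with centres at distance greater than $8L_k$, contain $k$-bad cells. Let $\mathcal S_{k+1}(z)$ consist of all unions $S_1\cup S_2$ with $S_i\in\mathcal S_k(z_i)$, where $z_1,z_2$ are centres with $D(z_1,z_2)>8L_k$.

In such a union the two halves are more than $2L_k$ apart. For a point in a member of $\mathcal S_k(z)$, the sum in the definition of sparseness is therefore at most $\sum_{j<k}2^jL_j^{-\alpha}\le1$. So all members are sparse. Finally, $s_k:=\sup_z|\mathcal S_k(z)|$ satisfies $s_{k+1}\le(C\ell_k^{d_v+1}s_k)^2$. Since $\sum_k2^{-k}\log\ell_k<\infty$, we get $s_k\le C^{2^k}$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem-clear}
Suppose that a path starts at a cell $z_0$ that is not $k$-bad, and reaches distance $L_k$ from $z_0$. Then it contains a $k$-clear cell in $\BB(z_0,L_k)$.
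\end{lemma}

\begin{proof}
The case $k=0$ is trivial. For $k=j+1$, let $z_1$ be the first cell of the path at distance $300L_j$ from $z_0$. The balls $\BB(z_0,101L_j)$ and $\BB(z_1,101L_j)$ lie in $\BB(z_0,L_k)$ and are more than $10L_j$ apart. So one of them, with centre $z_i$ say, contains no $j$-bad cell. By induction, the path from $z_i$ onwards contains a $j$-clear cell in $\BB(z_i,L_j)$. This cell is $(j+1)$-clear.
\end{proof}

\subsection{Moving past bad cells}

Put $\cA_0:=\cA$. Let $(x,n)\in\cA_{k+1}$ if there are $y_1,y_2$ within $\rho$-distance $22L_k$ of $x$ such that $\rho(y_1,y_2)>10L_k$ and $(y_1,n),(y_2,n)\in\cA_k$.

\begin{lemma}\label{lem-move}
The following statements hold for all $k\ge0$.
\begin{enumerate}[(a)]
\item If $(x,n)\in\cA_k$ is not $k$-bad and $\rho(x,y)\le r_k$, then $(y,n+L_k)\in\cA_k$.
\item If $(x,n)\in\cA_{k+1}$ is not $(k+1)$-bad, $i\in[200,\ell_k]$ is an integer and $\rho(x,y)\le(i-200)r_k$, then $(y,n+iL_k)\in\cA_{k+1}$.
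\item Suppose that no $k$-bad cell lies within distance $44L_k$ of $(x,n)$. If $(x,n)\in\cA_k$, then $(x,n+22L_k)\in\cA_{k+1}$. If $(x,n)\in\cA_{k+1}$, then $(x,n+44L_k)\in\cA_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, (a) follows from the definition of $\cB$. Statement (b) with $i=\ell_k$ is (a) for $k+1$. It therefore suffices to deduce (b) and (c) from (a).

For (b), let $Z$ be the set of $k$-bad cells in $\BB((x,n),L_{k+1})$, and let $Z'$ be its projection to $\Gamma$. Both have diameter at most $10L_k$. So there is $u\notin Z'$ with $\rho(x,u)\le22L_k$ and $(u,n)\in\cA_k$. Take any $w\notin Z'$ with $\rho(y,w)\le22L_k$. Then $\rho(u,w)\le(i-112)r_k$.

On a geodesic from $u$ to $w$, let $u_j$ be the point at distance $\min\{jr_k,\rho(u,w)\}$ from $u$, and put $u_j:=u$ for $j<0$. Consider the two routes
\[
(u_j,n+jL_k)_{0\le j\le i}\qquad\text{and}\qquad(u_{j-40},n+jL_k)_{0\le j\le i}.
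\]
Both lie in $\BB((x,n),L_{k+1})$ and lead from $(u,n)$ to $(w,n+iL_k)$. Suppose that both intersect $Z$, at $(u_j,n+jL_k)$ and $(u_{j'},n+(j'+40)L_k)$ respectively. Since $u,w\notin Z'$, we have $|j-j'|r_k=\rho(u_j,u_{j'})\le10L_k$, so $|j-j'|\le20$. The two times then differ by at least $20L_k$, which is impossible in $Z$.

Hence one route avoids $Z$, and (a) gives $(w,n+iL_k)\in\cA_k$. Now take the points at distances $0$, $11L_k$ and $22L_k$ on a geodesic starting at $y$. At least two of them are outside $Z'$ and can serve as $w$. This proves (b).

For the first part of (c), apply (a) $22$ times along each of two routes. One stays at $x$, and the other goes to a point at distance $11L_k$ from $x$. For the second part, apply (a) $44$ times along a geodesic from $y_1$ to $x$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-growth}}

\begin{proof}
Let $\mathcal G_k$ be the event that $\BB(\oo,L_{k+3})$ contains no $k$-bad cell. By Lemma~\ref{lem-cantor} and a covering, $\P(\mathcal G_k^{\mathsf c})\le C8^{k(d_v+1)}(C\varepsilon)^{2^k}$. Choose $\varepsilon$ such that these bounds sum to at most $1/2$. With $t_k:=22\sum_{j<k}L_j\le L_k$, repeated use of Lemma~\ref{lem-move}(c) shows that
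\begin{equation}\label{eq-ascent}
(x,n)\text{ active and $k$-clear}\quad\Longrightarrow\quad(x,n+t_k)\in\cA_k .
\end{equation}
On $\bigcap_k\mathcal G_k$, the cell $\oo$ is $k$-clear for every $k$. Then there are active cells at all times $t_k$, which proves (i).

For (ii), let $L_{k+1}\le N<L_{k+2}$. By the Borel--Cantelli lemma we may assume $\mathcal G_k$. All cells used below lie in $\BB(\oo,L_{k+3})$, so none of them is $k$-bad. Apply Lemma~\ref{lem-clear} to a long path in $\cA$ from $\oo$, and then use \eqref{eq-ascent}. We obtain a cell $(x,n)\in\cA_k\cap\BB(\oo,2L_k)$.

Fix $y$ with $\rho(o,y)\le N/3$ and an integer $b\in[N,2N]$. By Lemma~\ref{lem-clear}, applied to the path that stays at $y$, there is a $k$-clear cell $(y,s)$ with $s\in[b,b+L_k]$. Choose $n_k\in n+L_k\N$ with $s-n_k\in[L_k,2L_k]$. Then
\[
\frac{n_k-n}{L_k}\,r_k\ge\frac{N-4L_k}2\ge\frac N3+2L_k\ge\rho(x,y),
\]
so $(y,n_k)\in\cA_k$ by Lemma~\ref{lem-move}(a).

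We now descend through the scales. Suppose that $j<k$, $(y,n_{j+1})\in\cA_{j+1}$ and $s-n_{j+1}\in[L_{j+1},2L_{j+1}]$. Choose an integer $i$ with $s-n_{j+1}-iL_j\in[45L_j,46L_j]$. Then $i\ge200$, so $i$ is a sum of integers from $[200,\ell_j]$. No cell within distance $2L_{j+1}$ of $(y,s)$ is $(j+1)$-bad, so Lemma~\ref{lem-move}(b) gives $(y,n_{j+1}+iL_j)\in\cA_{j+1}$. Since $(y,s)$ is $k$-clear, Lemma~\ref{lem-move}(c) then gives $(y,n_j)\in\cA_j$ for some $n_j$ with $s-n_j\in[L_j,2L_j]$.

At the end we obtain $(y,n_0)\in\cA$ with $|n_0-b|\le2L_k$. As $b$ was arbitrary, at least $N/(5L_k)-1\ge2^k$ cells in $\{y\}\times[N,2N]$ are active. Since $\log N\le C(k+1)^2$, this exceeds $(\log N)^2$ for large $N$.
\end{proof}

\section{Survival and speed of the infection}\label{sec-surv}

Let $T,K\ge1$ and $R:=\lceil KT^{1/d_w}\rceil$. Declare the cell $(x,n)$ active if $Q_x$ contains an infected particle at some time in $[nT,(n+1)T)$. We verify \eqref{eq-sparse} in two regimes, with $\varepsilon$ as in Proposition~\ref{prop-growth}.

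\subsection{Cells with few particles}

\begin{lemma}\label{lem-void}
Let $S$ be sparse and $b>0$. For each $z=(x,n)\in S$, let $\cT_z\subseteq\{Y:Y_{(n+1)T}\in Q_x\}$ be a set of trajectories with $\nu(\cT_z)\ge bR^{d_v}$. Then
\[
\P\big(|\omega\cap\cT_z|\le\tfrac12\mu bR^{d_v}\text{ for all }z\in S\big)\le\exp\{-c_Kb^2\mu R^{d_v}|S|\}.
\]
\end{lemma}

\begin{proof}
Let $z=(x,n)$ and $z'=(x',n')$ be distinct points of $S$, and let $D=D(z,z')$. Consider the probability that a walk started in $Q_x$ is in $Q_{x'}$ after time $|n-n'|T$. If $|n-n'|=D$, it is at most $C_KD^{-\alpha}$ by \eqref{eq-up}. Otherwise, by \eqref{eq-rho}, the walk has to cover distance $(D-1)R$ within time $DT$. By \eqref{eq-conf} and $d_w\ge2$, this has probability at most $Ce^{-c\sqrt D}$. In both cases $\nu(\cT_z\cap\cT_{z'})\le C_KR^{d_v}D^{-\alpha}$.

Since $S$ is sparse, the function $f:=\sum_{z\in S}\ind_{\cT_z}$ satisfies $\int f^2d\nu\le C_KR^{d_v}|S|$. Also $\int f\,d\nu\ge bR^{d_v}|S|$. Now apply \eqref{eq-chernoff}.
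\end{proof}

\begin{prop}\label{prop-high}
Let $T=K=R=1$. There is $\mu_*$ such that \eqref{eq-sparse} holds for all $\mu\ge\mu_*$ and all $\gamma$.
\end{prop}

\begin{proof}
For $z=(x,n)$, consider the set of trajectories that stay at $x$ during $[n,n+2]$. For each $y\sim x$, consider also the set of trajectories that stay at $x$ during $[n,n+1]$ and make their next jump to $y$, before time $n+2$. These are at most $C_\lambda+1$ sets, each of $\nu$-measure at least a constant $b>0$.

Suppose that $z$ is active and each of these sets contains two particles. The two particles that stay at $x$ reinfect each other, so all particles at $x$ are infected throughout $[n+1,n+2]$. The jumping particles then carry the infection to every neighbour. Thus $z\notin\cB$. For $\mu b\ge2$, Lemma~\ref{lem-void} and a union bound give $\P(S\subseteq\cB)\le((C_\lambda+1)e^{-c\mu})^{|S|}$.
\end{proof}

\subsection{Passing the infection to neighbouring cells}

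\begin{prop}\label{prop-low}
There are $K,T_0,M\ge1$ and $\eta\in(0,1)$ such that \eqref{eq-sparse} holds whenever
\[
T\ge T_0,\qquad\gamma T\le\eta,\qquad\mu\ge Mh(1/T).
\]
\end{prop}

\begin{proof}
For an active cell $z=(x,n)$, let $\sigma_z$ be the first time in $[nT,(n+1)T)$ at which $Q_x$ contains an infected particle. Call that particle the \emph{carrier} of $z$, breaking ties by the labels. The carrier is \emph{reliable} if during $[\sigma_z,\sigma_z+2T]$ it has no mark, stays within distance $R$ of its position at time $\sigma_z$, and jumps in each of the $32$ consecutive intervals of length $T/16$.

Fix $b>0$, independent of $R$, such that $\sum_{u\in Q_x}\lambda_u\ge bR^{d_v}$ for all $x$. A cell $z\in\cB$ has \emph{type 1} if its carrier is not reliable. It has \emph{type 2} if $Q_x$ contains at most $\frac12\mu bR^{d_v}$ particles of $\omega$ at time $(n+1)T$. Otherwise it has \emph{type 3}.

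Put $\varepsilon_1:=(\varepsilon/3)^3$. We show, for each type and each sparse $S$, that all cells of $S$ have this type with probability at most $\varepsilon_1^{|S|}$. Subsets of sparse sets are sparse, and any assignment of types uses one type at least $|S|/3$ times. So this implies $\P(S\subseteq\cB)\le3^{|S|}\varepsilon_1^{|S|/3}=\varepsilon^{|S|}$.

\emph{Type 1.} By \eqref{eq-conf}, a marked walk from any vertex fails to be reliable with probability at most $2\eta+Ce^{-cK}+32e^{-T_0/16}$. Choose $\eta$, $K$ and $T_0$ such that this is at most $\varepsilon_1$.

For $z=(x,n)\in S$, follow the carrier from $\sigma_z$ until $\sigma_z+2T$, or until its displacement exceeds $R$ if that comes first. This piece of trajectory determines whether the carrier is reliable, and it lies in $B_{2R}(x)\times[nT,(n+3)T]$. These regions are disjoint for distinct $z\in S$, so no particle is followed for two cells at once.

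As in \cite{BS23}, we can therefore generate these pieces from separate randomness. Take independent uniform variables $U_z$, $z\in S$. Let the piece for $z$, with its marks, be a function of $U_z$ and its starting vertex. Choose this function so that the piece has the correct law and is unreliable only if $U_z\le\varepsilon_1$. By the strong Markov property, this does not change the law of the system. If all cells of $S$ have type~1, then $U_z\le\varepsilon_1$ for all $z\in S$.

\emph{Type 2.} Since $h(1/T)\ge T^{-\alpha}$, we have $\mu R^{d_v}\ge\mu T^\alpha\ge M$. For large $M$, the bound follows from Lemma~\ref{lem-void}.

\emph{Type 3.} Fix $z=(x,n)$. Condition on the history up to time $(n+1)T$, and count time from that moment. Suppose that $z$ is active and that $Q_x$ now holds more than $\frac12\mu bR^{d_v}$ particles. Call the particles now in $Q_x$, other than the carrier, \emph{helpers}. For large $M$ there are at least $c\mu T^\alpha$ of them.

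Let $\rho(x,y)\le1$. A helper \emph{succeeds for $y$} if it meets the carrier during $[T/8,T/4]$, has no mark in $[0,T/2]$, and is in $Q_y$ at time $T/2$. If the carrier is reliable, such a helper makes $(y,n+1)$ active. A reliable carrier jumps during $(0,T/8)$, so the two particles come together by a jump after time $0$, as needed for Remark~\ref{rem-jump}.

Condition also on the path $\pi$ of the carrier during $[0,T/2]$, and suppose that it lies in $B_{2R}(x)$. For a helper $Y$, let $J:=\int_{T/8}^{T/4}\ind\{Y_t=\pi_t\}\,dt$. Enlarge $T_0$, depending on $K$, so that \eqref{eq-low} applies. Then $\E J\ge c_KT^{1-\alpha}$. By the Markov property, \eqref{eq-up} and \eqref{eq-mh},
\[
\E J^2\le C\,\E J\int_0^T(1+t)^{-\alpha}dt\le C\,Th(1/T)\,\E J .
\]
Hence $\P(J>0)\ge c_KT^{-\alpha}/h(1/T)$. After its first meeting with the carrier in $[T/8,T/4]$, the helper is in $Q_y$ at time $T/2$ with probability at least $c_K$, again by \eqref{eq-low}. Independently, it has no mark with probability at least $e^{-1}$. The helpers move independently, and the number of choices of $y$ is bounded. So the probability that for some $y$ no helper succeeds is at most
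\[
C\exp\{-c_K\mu/h(1/T)\}\le Ce^{-c_KM}\le\varepsilon_1
\]
for large $M$.

Let $F_z$ be the event that the suppositions made above all hold, and that for some $y$ no helper succeeds. It contains the event that $z$ has type~3, and it is determined by time $(n+2)T$. Given the history up to $(n+1)T$, it has probability at most $\varepsilon_1$ and depends only on the particles then in $B_{2R}(x)$. The events $F_z$ for cells of $S$ with the same $n$ are thus conditionally independent. Conditioning successively in $n$ gives $\P(\bigcap_{z\in S}F_z)\le\varepsilon_1^{|S|}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-main} and \ref{thm-speed}}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
For $\gamma\le1$, combine Theorem~\ref{thm-ext} with \eqref{eq-mh}. The case $\gamma>1$ follows from the case $\gamma=1$ by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main}(ii) and \ref{thm-speed}(i)]
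Let $C_1:=\max\{M/\eta,\ \mu_*/h(\eta/T_0)\}$ and $\mu\ge C_1h(\gamma)$. If $\gamma>\eta/T_0$, then $\mu\ge\mu_*$, and we use Proposition~\ref{prop-high}. If $\gamma\le\eta/T_0$, let $T$ be the smallest number with $T\ge T_0$ and $Mh(1/T)\le\mu$. By concavity, $Mh(\gamma/\eta)\le Mh(\gamma)/\eta\le\mu$. So $T\le\eta/\gamma$, and Proposition~\ref{prop-low} applies.

In both cases \eqref{eq-sparse} holds. Also $R/T\ge cv(\mu)$. This is clear if $T\le T_0$, and otherwise $1/T=h^{-1}(\mu/M)\ge c\,h^{-1}(\mu\wedge1)$ by \eqref{eq-h}.

By Proposition~\ref{prop-growth}(i), the infection survives with probability at least $1/2$. The cells visited by an infection path form a path in $\cA$, by \eqref{eq-rho}. Hence the conclusion of Proposition~\ref{prop-growth}(ii) holds almost surely on survival.

It remains to pass from tiles to vertices. Let $u\in Q_y$. Each time a cell $(y,n)$ becomes active, its carrier reaches $u$ within time $T$, without a mark, with conditional probability at least some $p>0$. Here $p$ depends on $R$, $T$ and $\gamma$, but not on $u$ or $n$. Use these trials at values of $n$ that differ by at least two. Consider the event that $(\log N)^2$ cells in $\{y\}\times[N,2N]$ are active, but no infected particle visits $u$ during $[NT,(2N+2)T]$. It has probability at most $(1-p)^{(\log N)^2/2}$.

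This bound is summable over $N$ and $u\in B_{RN/4}(o)$. For large $N$, such vertices lie in tiles with $\rho(o,y)\le N/3$. The Borel--Cantelli lemma, with $N=\lceil t/(3T)\rceil$, now gives Theorem~\ref{thm-speed}(i). That statement includes the last claim of Theorem~\ref{thm-main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-speed}(ii)]
We count chains of distinct particles, as in the upper bound of \cite{KS05}, but only through first meetings. Ignore all marks. Let $T\ge1$ be chosen below, put $R:=T^{1/d_w}$, and measure time in units of $T$. By \eqref{eq-conf} and the Markov property, there is a constant $\beta>0$ such that
\[
\Phi_t:=\exp\{c_0\Delta_t/R-\beta t\}\qquad\text{satisfies}\qquad E_x\Phi_t\le Ce^{-t}.
\]
Let $\sigma$ be the first meeting time of the walk $X$ with a trajectory $Y$. For $t\in[\sigma,\sigma+1]$ we have $\Phi_\sigma\le e^\beta\Phi_t$. Use the strong Markov property at $\sigma$, together with Lemma~\ref{lem-green} and \eqref{eq-L} for $1/T$ in place of $\gamma$. This gives
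\[
\frac{\ml(1/T)}3\,E_x\int\Phi_\sigma\ind\{\sigma<\infty\}\,\nu(dY)\le e^\beta E_x\int_0^\infty\Phi_t\,dt\le C .
\]
For small $\mu$ we can choose $T$ with $h(1/T)=C'\mu$, where $C'$ is a large constant. By \eqref{eq-mh} we then have
\begin{equation}\label{eq-half}
\mu\,E_x\int\Phi_\sigma\ind\{\sigma<\infty\}\,\nu(dY)\le\tfrac12\qquad\text{for all }x.
\end{equation}

Suppose that an infected particle reaches distance $r$ from $o$ by time $t$. Erase repeated particles from its infection path, and move each transmission to the earliest possible time. We obtain distinct particles $Y_0=X^0,Y_1,\dots,Y_k$ and times $0=t_0\le\dots\le t_{k+1}=t$. For $1\le i\le k$, the time $t_i$ is the first meeting of $Y_i$ and $Y_{i-1}$ at or after $t_{i-1}$. The maximal displacements of $Y_i$ during $[t_i,t_{i+1}]$ sum to at least $r$.

By the exponential Markov inequality, the Mecke formula, the strong Markov property and \eqref{eq-half}, such a chain exists with probability at most
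\[
e^{\beta t-c_0r/R}\sum_{k\ge0}C2^{-k}.
\]
Take $r=(\beta+1)Rt/c_0$ and apply the Borel--Cantelli lemma along integers $t$. In the original unit of time, the speed is at most $CR/T\le Cv(\mu)$.
\end{proof}

\section{Further work}\label{sec-further}

\paragraph{Densities close to the critical one.}
Theorem~\ref{thm-main} locates the critical density $\mu_c(\gamma)$ only up to constants. We do not determine whether $\mu_c(\gamma)/h(\gamma)$ converges as $\gamma\downarrow0$. On the gasket, discrete scale invariance may make it oscillate. We also do not prove local survival or positive speed for $\mu_c(\gamma)<\mu<C_1h(\gamma)$.

\paragraph{General graphs.}
Theorem~\ref{thm-ext} gives $\mu_c(\gamma)\ge c\,\ml(\gamma)$ for $\gamma\le1$ whenever $\ml\asymp\mh$, for example on every vertex-transitive graph with unit conductances. We expect the matching bound $\mu_c(\gamma)\le C\,\mh(\gamma)$ on all graphs of bounded geometry, but have proved it only for sub-Gaussian ones.

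\paragraph{Shape theorem.}
Theorem~\ref{thm-speed} places the visited region between two balls of comparable radii. It does not give the shape theorem proposed in \cite[Section~10]{DGG}.

\appendix
\section{Standard results}

Let $\omega$ be a Poisson process with $\sigma$-finite diffuse intensity $\nu'$. The multivariate Mecke formula \cite[Theorem~4.4]{LP18} states that for measurable $F\ge0$,
\begin{equation}\label{eq-mecke}
\E\sum_{w\subseteq\omega,\ |w|=j}F(w,\omega\setminus w)=\frac1{j!}\int\E F(w,\omega)\,(\nu')^{\otimes j}(dw).
\end{equation}
For $f\ge0$ with $\int f\,d\nu'<\infty$ and $0<\int f^2d\nu'<\infty$, and for $s>0$,
\begin{equation}\label{eq-chernoff}
\P\Big(\sum_{Y\in\omega}f(Y)\le\int f\,d\nu'-s\Big)\le\exp\Big\{-\frac{s^2}{2\int f^2d\nu'}\Big\}.
\end{equation}
This follows from the Laplace functional of $\omega$ and the inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$.

\end{document}
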